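\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\C{\mathbb C}\def\B{\mathbb B}
\def\cP{\mathcal P}\def\LL{\mathbf L}\def\Ga{\mathbf\Gamma}\def\fm{\mathfrak m}
\def\Div{\operatorname{div}}\def\rk{\operatorname{rk}}

\title{Diffusion operators with polynomial eigenvectors\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider symmetric diffusion operators on a domain of $\R^d$ which are diagonalized by orthogonal polynomials. The dimension and the weighted degree which orders the polynomials are arbitrary. We prove that the reversible density is always a product of powers of the boundary equations, times the exponential of a polynomial, and that the exponential is absent exactly when the domain is bounded. We then classify, up to polynomial changes of variables, the solutions on the whole space (the measure is Gaussian), those on bounded domains with nonsingular boundary (the domain is a ball), and those for which the determinant of the cometric has simple normal crossings on the closed domain. The last ones are quotients, by sign changes, of products of balls and a Gaussian space. The proofs rest on the gradient flows of the logarithms of the boundary equations.
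\end{abstract}

\section{Introduction}

\subsection{Content of the paper}

On a domain $\Omega\subset\R^d$, consider the operator
\[
 \LL f=\frac1\rho\sum_{i,j}\partial_i\big(g^{ij}\rho\,\partial_jf\big).
\]
For which $(\Omega,g,\rho)$ can the orthogonal polynomials of $\rho\,dx$ be chosen among the eigenvectors of $\LL$? On the line, the answer consists of the Hermite, Laguerre and Jacobi families \cite{Bo}. In the plane, Krall and Sheffer \cite{KS} treated the case where the eigenvalue depends only on the degree. Bakry, Orevkov and Zani \cite{BOZ} removed this restriction. Weighted degrees appear in \cite{BB}, and Orevkov \cite{O1} solved the planar problem for all of them.

The last two classifications use Pl\"ucker formulas, and much less is known for $d\ge3$. Soukhanov \cite{S1,S2} proved that the metric is locally homogeneous when the boundary has maximal degree. Orevkov \cite{O2} found the three-dimensional solutions whose boundary contains a piece of a tangent developable. Xu \cite{Xu} recently studied the Krall--Sheffer condition for a class of product-like weights. Even the form of $\rho$ was not known in general. The description in \cite[Prop.~2.15]{BOZ} allows essential singularities, arctangents, and factors unrelated to $\partial\Omega$, although \cite[Remark~2.16]{BOZ} notes that no example has them.

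We show that none of these can occur, and we classify the solutions whose boundary is empty, compact and nonsingular with bounded interior, or has ordinary corners with a nondegenerate cometric. All statements hold for every dimension and every weighted degree.

\subsection{The general problem and the results}

Give the variables positive weights $w_1,\dots,w_d$. Let $\cP$ be the ring of real polynomials and $\cP_n$ the space of those of weighted degree $\le n$.

\begin{definition}
Let $\Omega$ be a connected open set equal to the interior of its closure. Let $g$ be smooth and positive definite on $\Omega$, and let $\mu=\rho\,dx$ be a probability measure with smooth positive density on $\Omega$, such that $\cP$ is a dense subspace of $L^2(\mu)$. The triple $(\Omega,g,\rho)$ is a \emph{solution} if $\LL$ preserves every $\cP_n$ and is symmetric in $L^2(\mu)$ both on $\cP$ and on $C_c^\infty(\R^d)$.
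\end{definition}

This is the SDOP problem of \cite{BOZ,O1}. For bounded $\Omega$, symmetry on $C_c^\infty(\R^d)$ follows from symmetry on $\cP$.

We use the following facts from \cite[Def.~2.20, Thm.~2.21]{BOZ} and \cite[Prop.~2.1]{O1}. For any solution, $g^{ij}\in\cP_{w_i+w_j}$. The ideal of $\partial\Omega$ is generated by a product $P_1\cdots P_r$ of distinct irreducible polynomials, each of which vanishes on a $(d-1)$-dimensional piece of $\partial\Omega$. Each $P_k$ divides $\det g$ and all the polynomials $\sum_jg^{ij}\partial_jP_k$. Thus $\Omega$ is a connected component of $\{P_1\cdots P_r\ne0\}$. We take $P_k>0$ on $\Omega$, and $r=0$ when $\Omega=\R^d$.

\begin{theorem}\label{thm:measure}
For every solution there are numbers $a_k>-1$ and a polynomial $Q$ such that
\[
 \rho=e^{-Q}\,P_1^{a_1}\cdots P_r^{a_r}.
\]
If $\Omega$ is bounded, $Q$ is constant. In all cases $Q\ge c|x|^\delta-C$ on $\Omega$, for some $c,\delta,C>0$.
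\end{theorem}

We shall also see that $\Omega$ is always contractible, and that every bounded solution has an analogue of Euler's beta integral (Section~\ref{sec:shape}).

By \emph{polynomial coordinates} we mean $d$ polynomials which generate $\cP$. Write $\B^n$ for the open unit ball. On the product
\[
 \widetilde\Omega=\R^{d_0}\times\B^{d_1}\times\dots\times\B^{d_m},
 \qquad y=(y^{(0)},\dots,y^{(m)}),
\]
call a positive definite cometric \emph{standard} if it has the form
\begin{equation}\label{eq:standard}
 \operatorname{diag}\Big(A_0,\ (1-|y^{(1)}|^2)A_1,\ \dots,\ (1-|y^{(m)}|^2)A_m\Big)+c(y).
\end{equation}
Here the $A_j$ are constant positive definite matrices, and $c(y)$ is a symmetric matrix of quadratic forms such that $c(y)\,d|y^{(j)}|^2=0$ for $j=0,\dots,m$.

\begin{theorem}\label{thm:smooth}
Let $(\Omega,g,\rho)$ be a solution.
\begin{enumerate}
\item[(a)] If $\Omega=\R^d$, then in suitable polynomial coordinates $\rho=Ce^{-|y|^2}$ and $g$ is standard.
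\item[(b)] If $d\ge2$, $\Omega$ is bounded, and the differential of $P_1\cdots P_r$ has no zero on $\partial\Omega$, then in suitable polynomial coordinates $\Omega=\B^d$, $\rho=C(1-|y|^2)^a$, and $g$ is standard.
\end{enumerate}
\end{theorem}

Call a solution \emph{regular} if the divisor of $\det g$ has simple normal crossings on $\overline\Omega$, in the following sense:
\begin{itemize}
\item[(R1)] at each point of $\overline\Omega$, the $P_k$ which vanish have independent differentials;
\item[(R2)] the polynomial $\det g/(P_1\cdots P_r)$ has no zero on $\overline\Omega$.
\end{itemize}

\begin{theorem}\label{thm:regular}
In suitable polynomial coordinates, every regular solution is obtained as follows. Take $\widetilde\Omega$, a set $S\subset\{1,\dots,d\}$, and a standard cometric invariant under $y_i\mapsto-y_i$ for each $i\in S$. Restrict to $\{y_i>0,\ i\in S\}$, and replace the coordinate $y_i$ by $u_i=y_i^2$ for $i\in S$. The density is
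\[
 \rho=C\,e^{-|y^{(0)}|^2}\prod_{i\in S}u_i^{a_i}\prod_{j=1}^m\big(1-|y^{(j)}|^2\big)^{b_j},
 \qquad a_i,b_j>-1 .
\]
Conversely, every such triple is a solution, with weight $2$ for the $u_i$ and weight $1$ for the other coordinates.
\end{theorem}

So the domain of a regular solution is a product of lines, half-lines, and sets of the form
\[
 \{u_1,\dots,u_p>0,\ \ u_1+\dots+u_p+y_1^2+\dots+y_q^2<1\}.
\]
In the plane, the bounded ones are the square, the triangle, the disk and the region between coaxial parabolas. Boundaries with cusps, tangencies or other singularities, and cometrics violating (R2) outside Theorem~\ref{thm:smooth}, are not classified here. Theorem~\ref{thm:measure} and Section~\ref{sec:shape} do apply to them.

Some of the tools have earlier sources. The gradients of $\log P_k$ occur in \cite{BOZ} and in the $h$-transforms of \cite{BZ}. Double covers branched along the boundary are used in \cite{BOZ,S1}. On a given ball, the cometrics \eqref{eq:standard} are those described by Larsson and Pulido \cite{LP}. The principle that polynomial volume functions force quadrics appears, for a different problem, in \cite{KMY}.

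Section~\ref{sec:measure} proves Theorem~\ref{thm:measure}, and Section~\ref{sec:shape} studies the gradient flows. Sections~\ref{sec:full} and~\ref{sec:ball} prove the two parts of Theorem~\ref{thm:smooth}. Section~\ref{sec:covers} deduces Theorem~\ref{thm:regular}.

\section{The admissible measures}\label{sec:measure}

\subsection{General setting}

Put
\[
 \Ga(f,h)=\sum g^{ij}\partial_if\,\partial_jh,\qquad \nabla f=\Ga(f,\cdot),\qquad \Lambda f=\Div\nabla f,
\]
where the divergence is the Euclidean one. Then $\LL=\Lambda+\eta$ with $\eta=\nabla\log\rho$. Both $\Lambda$ and $\eta$ preserve every $\cP_n$. The symmetry of $\LL$ gives
\begin{equation}\label{eq:ipp}
 \int f\,\LL h\,d\mu=-\int\Ga(f,h)\,d\mu,\qquad f,h\in\cP .
\end{equation}

An operator on $\cP$ is \emph{locally finite} if every polynomial lies in a finite-dimensional invariant subspace. Its \emph{spectrum} is the set of its complex eigenvalues. A locally finite vector field $X$ has a complete flow $\phi_s$, given by $f\circ\phi_s=e^{sX}f$. This flow consists of polynomial automorphisms. These have constant Jacobian, so $\Div X$ is constant.

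Recall that a positive semialgebraic function of one variable $\tau$ is equivalent to some $c\tau^q$ at $+\infty$ \cite{BCR}.

\begin{lemma}\label{lem:sa}
Let $U\subset\R^d$ be an unbounded open semialgebraic set. Let $\varphi$ be a product of real powers of polynomials which are positive on $U$. Then $\int_U|x|^N\varphi\,dx=\infty$ for large $N$.
\end{lemma}

\begin{proof}
Consider the numbers $\varepsilon\le1$ for which $U$ contains a ball of radius $\varepsilon$, centered on $\{|x|=\tau\}$, where all these polynomials are $\ge\varepsilon$. Their supremum is a semialgebraic function of $\tau$, positive for large $\tau$. Hence it exceeds $\tau^{-C}$. The integral over such a ball is at least $\tau^{N-C'}$ for large $\tau$, with $C'$ independent of $N$.
\end{proof}

Call a nonzero polynomial $F$ \emph{tangent} if it divides $\Ga(F,x_i)$ for all $i$. Then $\xi_F=F^{-1}\nabla F$ is a polynomial vector field which preserves every $\cP_n$. The $P_k$ are tangent.

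An irreducible tangent $F$ divides every $\det g\cdot\partial_jF$, hence divides $\det g$. So it has no zero in $\Omega$. If $F$ and $G$ are tangent and coprime, then $F\,\xi_FG=G\,\xi_GF$ shows that $G$ divides $\xi_FG$. Comparing degrees,
\begin{equation}\label{eq:coprime}
 \xi_FG\in\R\,G .
\end{equation}

\begin{lemma}\label{lem:key}
Every irreducible tangent polynomial $F$ is proportional to some $P_k$. Moreover, $F$ does not divide $\xi_FF$.
\end{lemma}

\begin{proof}
Take $F>0$ on $\Omega$ and write $\xi=\xi_F$. Replacing $f$ by $fF^n$ in \eqref{eq:ipp}, we get
\[
 \int f\,(\LL+n\xi)h\;F^nd\mu=-\int\Ga(f,h)\,F^nd\mu .
\]
So $n^{-1}\LL+\xi$ has real nonpositive eigenvalues on each $\cP_m$. Letting $n\to\infty$, the same holds for $\xi$.

Suppose that one of the two assertions fails. By \eqref{eq:coprime} and comparison of degrees, $\xi P_k\in\R P_k$ for every $k$. The flow $\phi_s$ of $\xi$ then preserves $\Omega$ for all $s\in\R$. Fix $x\in\Omega$. The function $s\mapsto F(\phi_{-s}x)$ is positive. It is nonincreasing, since $\xi F=\Ga(F,F)/F\ge0$. It is therefore bounded for $s\ge0$. But it is a linear combination of functions $s^je^{\kappa s}$ with real $\kappa\ge0$, so it is constant. Thus $\Ga(F,F)=0$ on $\Omega$, and $F$ is constant, a contradiction.
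\end{proof}

\subsection{Proof of Theorem~\ref{thm:measure}}

The closed form $\omega=d\log\rho$ satisfies $g\omega=\eta$, so it is rational. Suppose that it has a pole of order $m\ge1$ along an irreducible real polynomial $F$. Work in the ring of rational functions whose denominator is prime to $F$, and write $\omega=\alpha/F^m$.

Since $\omega$ is closed, $F\,d\alpha=m\,dF\wedge\alpha$. Hence $dF\wedge\alpha\equiv0\pmod F$, that is,
\[
 \alpha=u\,dF+F\beta ,\qquad u\not\equiv0\pmod F .
\]
From $g\alpha=F^m\eta$ we see that $F$ is tangent. By Lemma~\ref{lem:key} we may take $F=P_k$, and $\xi_FF\not\equiv0\pmod F$. The symmetry of $g$ gives
\[
 \frac{\eta F}{F}=\omega(\xi_F)=\frac{u\,\xi_FF+F\beta(\xi_F)}{F^m}.
\]
The last numerator is prime to $F$. Therefore $m=1$.

Now $d\omega=0$ gives $du\wedge dF\equiv0\pmod F$. So $u$ equals a real constant $a_k$ on a small smooth piece of $\partial\Omega\cap\{P_k=0\}$. Since this piece has dimension $d-1$, we get $u\equiv a_k\pmod{P_k}$. Put $a_k=0$ if there is no pole along $P_k$. The closed form $\omega-\sum a_k\,d\log P_k$ has no poles, so it equals $-dQ$ for a polynomial $Q$. This is the required formula. Integrability near a generic boundary point gives $a_k>-1$.

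All moments of $\mu$ are finite. By Lemma~\ref{lem:sa}, each set $\Omega\cap\{Q<R\}$ is bounded. If $\Omega$ is unbounded, the infimum of $Q$ on $\Omega\cap\{|x|=\tau\}$ is thus a semialgebraic function tending to $+\infty$. This proves the lower bound on $Q$.

The field $\nabla Q=\sum a_k\xi_{P_k}-\eta$ preserves every $\cP_n$, and $P_k$ divides $\Ga(Q,P_k)$. Hence
\begin{equation}\label{eq:QP}
 \Ga(Q,P_k)\in\R P_k ,
\end{equation}
and the flow of $\nabla Q$ preserves $\Omega$. Suppose that $\Omega$ is bounded. Along an orbit in $\Omega$, the function $Q$ is an exponential polynomial bounded on $\R$, hence almost periodic. It is also monotone, so it is constant. Thus $\Ga(Q,Q)=0$ and $Q$ is constant. \qed

\section{The shape of the domain}\label{sec:shape}

\subsection{Models}

The covers of Section~\ref{sec:covers} require a slightly wider setting. Let $p_1,\dots,p_N$ be any generators of $\cP$, with positive weights $w_1,\dots,w_N$. From now on, $\cP_n$ is the span of the monomials in the $p_i$ of weight $\le n$.

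\begin{definition}
A \emph{model} consists of a symmetric polynomial matrix $g$, polynomials $Q,P_1,\dots,P_r$, and a connected component $\Omega$ of $\{P_1\cdots P_r\ne0\}$, subject to the conditions below. We write
\[
 h_0=Q,\qquad h_k=-\log P_k\quad(k\ge1),\qquad X_k=\nabla h_k .
\]
\begin{itemize}
\item[(M1)] On $\Omega$, the matrix $g$ is positive definite and the $P_k$ are positive.
\item[(M2)] The operators $\Lambda,X_0,\dots,X_r$ preserve every $\cP_n$.
\item[(M3)] For $k\ne l$, $\Ga(h_k,h_l)$ is a constant $-c_{kl}$. In particular $X_kP_l=c_{kl}P_l$.
\item[(M4)] $Q\ge c|x|^\delta-C$ on $\Omega$, for some $c,\delta,C>0$.
\end{itemize}
The model is \emph{weighted} if $N=d$. Its \emph{graph} has vertices $0,\dots,r$, with an edge $kl$ whenever $c_{kl}\ne0$.
\end{definition}

By Theorem~\ref{thm:measure}, \eqref{eq:coprime} and \eqref{eq:QP}, every solution gives a weighted model. We are free to add a constant to $Q$ and to multiply each $P_k$ by a positive constant. For a set $I$ of vertices, put $h_I=\sum_{k\in I}h_k$ and $X_I=\nabla h_I$.

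\begin{lemma}\label{lem:pencil}
In a model, every $X_I$ has its spectrum in $[0,\infty)$. In particular $c_{kl}\ge0$. For $f\in\cP$, the mean of $f$ under the measure
\[
 \mu_a=e^{-a_0Q}P_1^{a_1}\cdots P_r^{a_r}\,dx\quad\text{on }\Omega,\qquad a_0>0,\ \ a_1,\dots,a_r\ge1,
\]
is a rational function of $a$.
\end{lemma}

\begin{proof}
Extended by zero, the density of $\mu_a$ is locally Lipschitz and rapidly decreasing. So \eqref{eq:ipp} holds for $\mu_a$ and $\LL_a=\Lambda-\sum a_kX_k$. On $\cP_n$, the operator $\LL_a$ is therefore symmetric and nonpositive, and its kernel consists of the constants. Take $a_k=t$ for $k\in I$, divide by $t$, and let $t\to\infty$. This gives the first assertion.

Fix a complement $\cP_n'$ of the constants in $\cP_n$. The map $(\lambda,f')\mapsto\lambda+\LL_af'$ is an isomorphism from $\R\times\cP'_n$ to $\cP_n$, and it depends polynomially on $a$. The mean of $\lambda+\LL_af'$ is $\lambda$. Cramer's rule finishes the proof.
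\end{proof}

\subsection{Gradient flows}

Let $\fm$ be the ideal of a point $o$. A locally finite field is \emph{expanding with center $o$} if it vanishes at $o$ and its eigenvalues on $\fm$ are real and positive. All its backward orbits tend to $o$, so it has no other zero.

The generalized eigenspaces of an expanding field form a grading of $\cP$, whose part of weight zero is $\R$. The set of weights is discrete, since $\cP$ is finitely generated. By induction on the weight we obtain the following.
\begin{equation}\label{eq:nakayama}
 \text{Homogeneous lifts of a basis of }\fm/\fm^2\text{ are polynomial coordinates.}
\end{equation}

\begin{lemma}\label{lem:retract}
Let $X$ be a locally finite field with spectrum in $[0,\infty)$. Suppose that the points of some nonempty open set have bounded backward orbits. Then, as $s\to+\infty$, $\phi_{-s}$ converges to a polynomial map $\pi$, and $X$ vanishes on the image of $\pi$. The map $\pi^*$ is the projection onto $\ker X$ along the other generalized eigenspaces. If $\pi$ is constant, $X$ is expanding.
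\end{lemma}

\begin{proof}
If $f$ is in the generalized kernel, $f(\phi_{-s}x)$ is a polynomial in $s$. For $x$ in the open set it is bounded for $s\ge0$, hence constant. So $Xf=0$. On the other generalized eigenspaces, $e^{-sX}\to0$. All the assertions follow.
\end{proof}

\begin{proposition}\label{prop:center}
In a model, put $h=h_0+\dots+h_r$. The field $\nabla h$ is expanding. Its center $o$ lies in $\Omega$, and it is the minimum and the only critical point of $h$. The backward flow contracts $\Omega$ to $o$ within $\Omega$.
\end{proposition}

\begin{proof}
By (M4), the sublevel sets of $h$ in $\Omega$ are compact. The backward flow preserves them, so Lemma~\ref{lem:retract} applies. The set $\pi(\Omega)$ lies in $\Omega$ and consists of critical points of $h$. Hence $h\circ\pi$ is constant on $\Omega$.

The function $e^{-h}=e^{-Q}P_1\cdots P_r$ is analytic on $\R^d$. So it is a positive constant on all of $\pi(\R^d)$. This connected set therefore lies in $\Omega$, inside a level set of $h$. Thus the polynomial map $\pi$ is bounded, hence constant.
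\end{proof}

The integrals of Dirichlet and Selberg are products of Gamma functions. By the Bohr--Mollerup argument, this holds for every bounded solution.

\begin{corollary}\label{cor:gamma}
Consider a model with $\Omega$ bounded and $Q=0$. Let the $a_k$ be real numbers and the $m_k$ positive integers. There are $C,\gamma>0$ and $\alpha_j,\beta_j\in\C$ such that, for large $s$,
\[
 Z(s):=\int_\Omega\prod_kP_k^{a_k+sm_k}\,dx=C\gamma^s\prod_{j=1}^n\frac{\Gamma(s+\alpha_j)}{\Gamma(s+\beta_j)} .
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:pencil}, $Z(s+1)/Z(s)$ is a real rational function. It tends to $\gamma=\max_\Omega\prod P_k^{m_k}$, so it has the form $\gamma\prod(s+\alpha_j)/(s+\beta_j)$. The logarithms of the two sides of the formula then differ by a periodic function $\theta$. Now $\log Z$ is convex, and the second logarithmic derivative of the right side tends to $0$. Hence $\theta''\ge0$, and $\theta$ is constant.
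\end{proof}

\subsection{Products}

\begin{proposition}\label{prop:split}
Let $I_0\ni0,\,I_1,\dots,I_m$ be the connected components of the graph of a weighted model. There are polynomial coordinates $(x^{(0)},\dots,x^{(m)})$, defining the same spaces $\cP_n$, such that for $k\in I_j$:
\begin{enumerate}
\item[(i)] $h_k$ depends only on $x^{(j)}$;
\item[(ii)] $X_k$ kills the coordinates of the other groups.
\end{enumerate}
\end{proposition}

By (i), $\Omega=\Omega_0\times\dots\times\Omega_m$. By (M4), $\Omega_1,\dots,\Omega_m$ are bounded. The factor $\Omega_0$ may be a point. The cometric need not be block diagonal. However, if we freeze all groups but $x^{(j)}$ at points of their domains, then by (i) the $j$-th diagonal block of $g$ and the $h_k$, $k\in I_j$, form a weighted model on $\Omega_j$ (with $Q=0$ for $j\ge1$). We call it a \emph{slice}.

\begin{proof}
(i) By induction, using slices, it is enough to treat a partition $I\sqcup J$ of the vertices with no edge between $I$ and $J$.

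The backward flow of $X_I$ decreases $h_I$ and preserves $h_J$. Its orbits in $\Omega$ thus stay in compact subsets of $\Omega$. Let $\pi_I$ be the limit map. As above, $h_I\circ\pi_I$ is constant on $\Omega$. It is also $\le h_I$, so it equals $\min h_I$. Moreover $h_J\circ\pi_I=h_J$. The same holds with $I$ and $J$ exchanged. Consequently both $\pi_I\pi_J$ and $\pi_J\pi_I$ are the constant map $o$, and $o$ minimizes both $h_I$ and $h_J$.

Let $H_I,H_J\ge0$ be their Hessians at $o$, in a basis where $g(o)$ is the identity. The quadratic terms of $\Ga(h_I,h_J)=0$ give $\operatorname{tr}H_IH_J=0$, whence $H_IH_J=0$. Since $d\pi_I(o)=\lim e^{-sH_I}$, we get
\begin{equation}\label{eq:ranks}
 \rk d\pi_I(o)+\rk d\pi_J(o)=2d-\rk H_I-\rk H_J\ge d .
\end{equation}

For each value $w$ of the weights, let $T_w$ be the quotient of $\cP_w$ by its elements which involve only variables of weight $<w$. Put $T=\bigoplus T_w$, a space of dimension $d$. Ring endomorphisms and derivations which preserve the $\cP_n$ act on $T$. Lifts of bases of the $T_w$ are polynomial coordinates defining the same $\cP_n$.

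If these lifts are generalized eigenvectors of $X_I$, then $\pi_I$ becomes a coordinate projection. So the rank of $\pi_I^*$ on $T$ equals $\rk d\pi_I(o)$, and likewise for $J$. On $T$, the maps $\pi_I^*$ and $\pi_J^*$ are projections whose products vanish. By \eqref{eq:ranks}, $T$ is the direct sum of their images.

We thus obtain coordinates $(x',x'')$ with $\pi_J^*x'=x'$ and $\pi_I^*x''=x''$. Then $\pi_J^*x''$ is constant, so $\ker X_J=\R[x']$. Similarly $\ker X_I=\R[x'']$. Since $X_Jh_k=0$ for $k\in I$, and $X_Ih_k=0$ for $k\in J$, this proves (i).

(ii) Put $x'=x^{(j)}$, let $x''$ be the other coordinates, and let $J$ be the complement of $I_j$. Translate $o$ to the origin. For fixed $x'$, the $x''$-components of $X_k$ form a field $Y$ which preserves degrees and kills $h_J$. The flow of $Y$ preserves the compact sublevel sets of $h_J$. So $Y$ is semisimple with purely imaginary spectrum, and it vanishes at the unique minimum $x''=0$.

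The last property holds for every $x'$. It shows that $X_k$ preserves the span $T''$ of the $x''_i$ in $T$, and acts there as $Y$ does. But the spectrum of $X_k$ is real. Hence $Y=0$ on $T''$. Being semisimple, $Y$ kills a system of coordinates, so $Y=0$.
\end{proof}

\section{The full $\R^d$ case}\label{sec:full}

\subsection{Recognizing a sum of squares}

\begin{proposition}\label{prop:squares}
Let $X$ be an expanding field with center $o$ and flow $\phi_s$. Let $Q$ be a polynomial which vanishes at $o$, is positive elsewhere, and tends to $+\infty$ at infinity. Assume that:
\begin{enumerate}
\item[(1)] the linear part of $X$ at $o$ is $GH$, where $G$ is symmetric and $H$ is the Hessian of $Q$ at $o$;
\item[(2)] for every $s\ge0$, $Q\circ\phi_{-s}\le C_s(1+Q)$ on $\R^d$;
\item[(3)] for every $f\in\cP$, the function $t^{d/2}M_f(t)$ is a Laurent polynomial, where $M_f(t)=\int_{\R^d}fe^{-tQ}dx$.
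\end{enumerate}
Then there are polynomial coordinates $y$ such that $Q=|y|^2$ and $Xy_i=\kappa_iy_i$, with $\kappa_i>0$.
\end{proposition}

\begin{proof}
The matrix $GH$ is invertible, so $H$ is positive definite. Put
\[
 W_m=\{f\in\cP:\ |f|\le C(1+Q)^{m/2}\text{ on }\R^d\text{ for some }C\}.
\]
By (2), $W_m$ is stable under $e^{-sX}$ for $s\ge0$. By local finiteness it is stable under $X$. So it contains the homogeneous components of its elements, for the grading defined by $X$.

\emph{Step 1: $W_m\cap\fm^{m+1}=0$.} Let $f\ne0$ be in this intersection. Since $H>0$, the inequality $|f|\le CQ^{\nu/2}$ holds on all of $\R^d$ for both $\nu=m$ and $\nu=m+1$. Hence, for every $k\ge1$ and all $t>0$,
\[
 0<M_{f^{2k}}(t)\le C_k\,t^{-k\nu}M_1(t/2),\qquad \nu=m,\ m+1 .
\]
Let the exponents of $t^{d/2}M_1(t)$ lie in $[-n,n]$. Letting $t\to\infty$ with $\nu=m+1$, we see that all exponents of $t^{d/2}M_{f^{2k}}$ are $\le n-k(m+1)$. Letting $t\to0$ with $\nu=m$, we see that they are all $\ge-n-km$. This is impossible for $k>2n$.

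\emph{Step 2: completing the squares.} The matrix $GH$ is self-adjoint for the scalar product $H$. By \eqref{eq:nakayama}, there are homogeneous coordinates $x_i$, of weights $\kappa_1\le\dots\le\kappa_d$, such that
\[
 Q\equiv x_1^2+\dots+x_d^2\pmod{\fm^3},\qquad Xx_i\equiv\kappa_ix_i\pmod{\fm^2}.
\]
We prove by descending induction on $j$ that
\[
 Q=Q_j(x_1,\dots,x_j)+\sum_{i>j}y_i^2,\qquad y_i=x_i+q_i(x_1,\dots,x_{i-1}),
\]
with $q_i\in\fm^2$ and $Q_j\equiv x_1^2+\dots+x_j^2\pmod{\fm^3}$. For $j=d$ there is nothing to prove.

Assume it for $j$. Then $Q_j$ is the minimum of $Q$ over $x_{j+1},\dots,x_d$. So $0\le Q_j\le Q$, and $Q_j\in W_2$. The homogeneous components of $Q_j$ of weight $>2\kappa_j$ belong to $W_2\cap\fm^3$, so they vanish by Step~1. Therefore $x_j^2$ is the only monomial of $Q_j$ divisible by $x_j^2$, and
\[
 Q_j=x_j^2+2x_jq_j+r_j,\qquad q_j,r_j\in\R[x_1,\dots,x_{j-1}],\quad q_j\in\fm^2 .
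\]
Take $y_j=x_j+q_j$ and $Q_{j-1}=r_j-q_j^2$.

At $j=0$ we have $Q=|y|^2$. The change from $x$ to $y$ is triangular, so the $y_i$ are polynomial coordinates. Finally $y_i\in W_1$, so $Xy_i-\kappa_iy_i\in W_1\cap\fm^2=0$.
\end{proof}

A polynomial bounded by $|y|$ is a linear form. So $Q$ alone determines the coordinates $y$ up to an orthogonal transformation.

\begin{lemma}\label{lem:cometric}
Consider a model on $\widetilde\Omega$ with $Q=|y^{(0)}|^2$ and $P_j=1-|y^{(j)}|^2$. Suppose that $X_j=2(A_jy^{(j)})\cdot\partial_{y^{(j)}}$ for $j=0,\dots,m$, with constant positive definite $A_j$. Then $g$ is standard.
\end{lemma}

\begin{proof}
Define the polynomial matrix $c$ by \eqref{eq:standard}. The hypothesis says that $c\,d|y^{(j)}|^2=0$ for all $j$. The same holds for each homogeneous part $c_n$ of $c$. In particular $c_n(y)y=0$.

This forces $c_0=0$. It also forces $c_1=0$, because a $3$-tensor symmetric in its first two indices and skew in its last two is zero.

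Suppose that $c$ has degree $n>2$. The part of $\Lambda$ of highest degree is then $\Lambda_n=\sum\partial_ic_n^{ij}\partial_j$, which raises degrees by $n-2$. Since $\Lambda$ is locally finite, $\Lambda_n$ is locally nilpotent. Since $c_n(y)y=0$, it is also symmetric for the measure $e^{-|y|^2}dy$. Hence $\Lambda_n=0$ and $c_n=0$, a contradiction.
\end{proof}

\subsection{The measure is Gaussian}

We use the following theorem of Comte, Lion and Rolin \cite{CLR}. If the fibers of a globally subanalytic family have finite volume, then this volume is a polynomial in finitely many globally subanalytic functions of the parameter and their logarithms. For one parameter $R$, it follows that for large $R$ the volume is a polynomial in $\log R$ whose coefficients are convergent Laurent--Puiseux series in $1/R$.

\begin{proposition}\label{prop:gauss}
In a model with $r=0$ and $\min Q=0$, there are polynomial coordinates such that $Q=|y|^2$ and $X_0y_i=\kappa_iy_i$, with $\kappa_i>0$.
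\end{proposition}

\begin{proof}
By Proposition~\ref{prop:center}, $X_0=g\,dQ$ is expanding, and its center is the only zero of $Q$. Condition (1) holds with $G=g(o)$. Condition (2) holds because $Q$ decreases along backward orbits. It remains to prove (3).

Write
\[
 M_f(t)=t\int_0^\infty e^{-tR}V_f(R)\,dR,\qquad V_f(R)=\int_{Q<R}f\,dx .
\]
The function $V_f$ is a difference of volumes of two semialgebraic families in $\R^{d+1}$. By the theorem just quoted, it extends holomorphically to the part $|R|\ge R_0$ of the Riemann surface of the logarithm, with polynomial growth in each sector. Replace the half-line $[R_0,\infty)$ by the arc from $R_0$ to $R_0e^{i\theta}$, followed by the ray of argument $\theta$. Varying $\theta$, this continues $M_f$ holomorphically to the whole universal cover of $\C^*$.

By Lemma~\ref{lem:pencil}, each $M_f/M_1$ is rational. In particular $M_1'/M_1=-M_Q/M_1$ is rational. Its poles in $\C^*$ are simple, with positive integer residues, since $M_1$ is holomorphic there. Thus
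\[
 M_1(t)=p(t)\,t^\gamma e^{\ell(t)},
\]
with $p$ a real polynomial, $\gamma\in\R$, and $\ell$ a real Laurent polynomial.

By (1) the minimum of $Q$ is nondegenerate, so $M_1(t)\sim ct^{-d/2}$ as $t\to+\infty$. By (M4), $c\le M_1(t)\le Ct^{-n}$ as $t\to0^+$. Hence $\ell$ is constant and $\gamma+d/2\in\mathbb Z$. It follows that $t^{d/2}M_f$ is rational for every $f$. It has no pole in $\C^*$, so it is a Laurent polynomial. Proposition~\ref{prop:squares} applies.
\end{proof}

Together with Theorem~\ref{thm:measure} and Lemma~\ref{lem:cometric}, this proves Theorem~\ref{thm:smooth}(a).

\begin{remark}
Nonlinear coordinates are needed even for the usual degree. On $\R^2$, take
\[
 g=\begin{pmatrix}1&x\\ x&1+x^2\end{pmatrix},\qquad
 \rho=C\exp\big(-\tfrac12x^2-(y-\tfrac12x^2)^2\big).
\]
Then $\LL x=-x$ and $\LL y=1-2y$, so this is a solution for the usual degree. It is a product of two Hermite models in the coordinates $(x,y-x^2/2)$, but $\rho$ is not Gaussian in any affine coordinates. So the affine equivalence asserted in \cite[Thm.~5.1]{BOZ} has to be replaced by polynomial equivalence.
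\end{remark}

\section{The bounded solutions with nonsingular boundary}\label{sec:ball}

Here the function $1-P$ plays the role of $Q$. The difficulty is that Proposition~\ref{prop:squares} concerns all of $\R^d$, while $g$ is known to be positive only on $\Omega$.

\begin{proposition}\label{prop:ball}
Consider a model with $\Omega$ bounded, $h_0=0$ and $r=1$. Write $P=P_1$ and $X=X_1$, and normalize $\max_\Omega P=1$. If $dP\ne0$ on $\partial\Omega$, there are polynomial coordinates such that $P=1-|y|^2$ and $Xy_i=\kappa_iy_i$, with $\kappa_i>0$.
\end{proposition}

\begin{proof}
In this proof put $Q=1-P$. The field $X$ is expanding, and its center $o$ is the only critical point of $Q$ in $\overline\Omega$. On all of $\R^d$ we have
\begin{equation}\label{eq:gdQ}
 g\,dQ=(1-Q)X .
\end{equation}
This gives condition (1) of Proposition~\ref{prop:squares}. In particular $o$ is a nondegenerate critical point.

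Let $K_R$ be the connected component of $\{Q<R\}$ which contains $o$, and put $V_f(R)=\int_{K_R}f\,dx$. For $R\le1$, every component of $\Omega\cap\{Q<R\}$ contains a critical point, so this set is $K_R$.

\medskip
\emph{Step 1: $R^{-d/2}V_f(R)$ is a polynomial on $(0,1]$.} Put $Z_f(s)=\int_\Omega fP^sdx$. Near $\partial\Omega$, the function $P$ can be used as a coordinate. So $Z_f$ continues meromorphically to $\C$, and $Z_f(s)/\Gamma(s+1)$ is entire.

Apply Corollary~\ref{cor:gamma} to $Z_1$. Move into a rational factor every pair $\alpha_i,\beta_j$ whose difference is an integer. Each remaining $\alpha_i$ produces infinitely many poles which are not cancelled. The poles of $Z_1$ are simple and lie at negative integers. So at most one $\alpha_i$ remains, and it is an integer. By Laplace's method, $Z_1(s)\sim cs^{-d/2}$. Hence $Z_1$ is a rational multiple of
\[
 B(s)=\Gamma(s+1)/\Gamma(s+1+d/2).
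\]

By Lemma~\ref{lem:pencil}, every $Z_f/B$ is rational, and it is bounded as $s\to+\infty$. It is also the product of $\Gamma(s+1+d/2)$ and an entire function. So its poles are simple and lie in $-1-d/2-\mathbb Z_{\ge0}$. It is therefore a linear combination of the inverse Pochhammer symbols $1/(s+1+d/2)_k$, $k\ge0$. By Euler's beta integral,
\[
 \int_0^1(1-R)^s\,dV_f(R)=Z_f(s)=\int_0^1(1-R)^sR^{d/2-1}p_f(R)\,dR
\]
for some polynomial $p_f$. A finite signed measure on $[0,1]$ is determined by its moments, so Step~1 follows.

\medskip
\emph{Step 2: continuation to all $R>0$.} Call $R$ good if $K_R$ is bounded and $o$ is the only critical point in $\overline{K_R}$. The good values form an open interval $(0,R^*)$ which contains $1$. On it $V_f$ is analytic, so the formula of Step~1 persists.

Suppose that $R^*<\infty$. The formula shows that every polynomial is integrable on $K_{R^*}=\bigcup_{R<R^*}K_R$. By Lemma~\ref{lem:sa}, this set is bounded. On its boundary $Q=R^*>1$. By \eqref{eq:gdQ}, a critical point there would be a zero of $X$ other than $o$, which is impossible. So $R^*$ is good, a contradiction.

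Thus every $R$ is good. The sets $K_R$ exhaust $\R^d$, since $Q$ is bounded on segments. Each component of $\{Q<R\}$ therefore lies in some $K_{R'}$, is bounded, and contains a critical point, which must be $o$. So $K_R=\{Q<R\}$. It follows that $Q$ tends to $+\infty$ at infinity and is positive away from $o$. Taking the Laplace transform of $V_f$ gives condition (3).

\medskip
\emph{Step 3: an estimate at infinity.} Put
\[
 \|x\|=\max_i|p_i(x)|^{1/w_i},\qquad S_\tau=\{\tau\le\|x\|\le2\tau\}.
\]
For $a\in\R$ and $f\in\cP$, define
\[
 e_a(f)=\limsup_{\tau\to\infty}\frac1{\log\tau}\log\int_{S_\tau}f^2|P|^a\,dx .
\]
For large $\tau$ we have $1\le|P|\le\tau^{C_1}$ on $S_\tau$. So $e_a(f)\le e_b(f)+C_1|a-b|$. Also, each set $\{f:e_a(f)\le e\}$ is a vector space. We claim that
\begin{equation}\label{eq:exponent}
 e_a(Xf)\le e_a(f).
\end{equation}

The operator $\LL_a=\Lambda-aX$ is symmetric in $L^2(|P|^adx)$ on smooth functions with compact support in $\{P\ne0\}$. This requires no positivity of $g$.

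Choose a smooth function $\chi$ on $\R^N$ which equals $1$ near $\{1\le\max|v_i|^{1/w_i}\le2\}$ and is supported in $\{\frac12\le\max|v_i|^{1/w_i}\le4\}$. For $f\in\cP_n$ and large $\tau$, put
\[
 f_\tau=f\cdot\chi(\tau^{-w_1}p_1,\dots,\tau^{-w_N}p_N),\qquad
 \nu_j=\|\LL_a^jf_\tau\|_{L^2(|P|^adx)} .
\]
By (M2), $\Ga(p_i,p_l)\in\cP_{w_i+w_l}$ and $\LL_ap_i\in\cP_{w_i}$. So, in the variables $v_i=\tau^{-w_i}p_i$, the operator $\LL_a$ is represented by one whose polynomial coefficients stay bounded as $\tau\to\infty$. Hence $|\LL_a^jf_\tau|\le C_j\tau^n$. It follows that $\nu_j\le C_j'\tau^M$, where \emph{$M$ does not depend on $j$}.

Symmetry and the Cauchy--Schwarz inequality give $\nu_j^2\le\nu_{j-1}\nu_{j+1}$. Therefore $\nu_1\le\nu_0^{1-1/j}\nu_j^{1/j}$, and
\[
 e_a(\LL_af)\le(1-1/j)\,e_a(f)+2M/j .
\]
Letting $j\to\infty$, we get $e_a(\LL_af)\le e_a(f)$.

For $b\ne a$, this gives $e_a(\LL_bf)\le e_a(f)+2C_1|a-b|$. Since $(b-a)Xf=\LL_af-\LL_bf$, the same bound holds for $e_a(Xf)$. Letting $b\to a$ proves \eqref{eq:exponent}.

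\medskip
\emph{Step 4: condition (2).} By local finiteness and \eqref{eq:exponent}, $e_a(f\circ\phi_{-s})\le e_a(f)$. Take $f=P^k$ and $a=-2k$. The right side is then the growth exponent of the volume of $S_\tau$, which does not depend on $k$. Put $\psi=(P\circ\phi_{-s})/P$. Summing over dyadic $\tau$, we find $n_0$ and $\tau_0$ such that
\[
 \int_{|x|>\tau_0}\psi^{2k}\,|x|^{-n_0}\,dx<\infty\qquad\text{for all }k .
\]
Suppose that $\psi$ is unbounded at infinity. Being semialgebraic, it then satisfies $|\psi|>|x|^\varepsilon$ on an unbounded open semialgebraic set, for some rational $\varepsilon>0$. This contradicts Lemma~\ref{lem:sa}. So $\psi$ is bounded at infinity, which is condition (2). Proposition~\ref{prop:squares} applies.
\end{proof}

To prove Theorem~\ref{thm:smooth}(b), apply the proposition to the single polynomial $P=P_1\cdots P_r$. For $d\ge2$ the polynomial $1-|y|^2$ is irreducible, so $r=1$. Theorem~\ref{thm:measure} gives $\rho$, and Lemma~\ref{lem:cometric} gives $g$.

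\section{Double covers and the regular solutions}\label{sec:covers}

\subsection{Removing a wall}

Conditions (R1) and (R2) make sense for any model. Assume (R1) and fix a point of $\overline\Omega$. The $P_k$ which vanish there are part of a system of local analytic coordinates, in which $\Omega$ is given by $P_k>0$. Substitute $P_k=z_k^2$ for these indices. If $f$ is one of the other coordinates and $k\ne l$, then
\begin{equation}\label{eq:lift}
 \Ga(z_k,f)=-\tfrac12z_kX_kf,\qquad
 \Ga(z_k,z_k)=-\tfrac14X_kP_k,\qquad
 \Ga(z_k,z_l)=-\tfrac14c_{kl}z_kz_l .
\end{equation}
So $g$ lifts to an analytic positive semidefinite cometric. Its determinant is $\det g/(P_1\cdots P_r)$ times a nonvanishing function. Thus (R2) means that all these local lifts are positive definite.

This has two consequences for a regular model. At each point of $\overline\Omega$, the kernel of $g$ is spanned by the differentials of the $P_k$ which vanish there. Also, the slices of a regular weighted model are regular.

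\begin{lemma}\label{lem:unfold}
In a regular model, let $l\ge1$ be a vertex which is not isolated in the graph. Then $u=P_l$ belongs to a system of polynomial coordinates $(u,x')$. The substitution $u=z^2$ gives a regular model in the coordinates $(z,x')$, with the functions $h_k$, $k\ne l$. Its graph is obtained by deleting $l$.
\end{lemma}

\begin{proof}
Let $I$ be the set of the other vertices, and put
\[
 \Omega^+=\{x\in\overline\Omega:\ P_k(x)>0\text{ for all }k\ne l\}.
\]
The sublevel sets of $h_I$ in $\Omega^+$ are compact. By Lemma~\ref{lem:pencil}, $X_Iu=cu$ with $c=\sum_{k\ne l}c_{kl}>0$. So the backward flow of $X_I$ preserves $\Omega$ and has bounded orbits there. Its limit map $\pi$ satisfies $u\circ\pi=0$ and $\pi(\Omega)\subset\Omega^+$.

At the points of $\pi(\Omega)$ we have $g\,dh_I=0$. By regularity, $dh_I$ is a multiple of $du$ there. Hence $h_I\circ\pi$ is constant on $\Omega$. By analyticity, $e^{-Q}\prod_{k\ne l}P_k$ is a positive constant on $\pi(\R^d)$.

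So $\pi(\R^d)$ is a connected subset of $\{u=0,\ P_k\ne0\text{ for }k\ne l\}$. By (R1), $\Omega^+\cap\{u=0\}$ is open and closed in the latter set. Thus $\pi(\R^d)$ lies in a level set of $h_I$ in $\Omega^+$, and $\pi$ is constant.

The field $X_I$ is therefore expanding. The polynomial $u$ is homogeneous for its grading, and $du\ne0$ at its center. By \eqref{eq:nakayama}, $u$ is a coordinate.

The new domain is $\{(z,x'):(z^2,x')\in\Omega^+\}$. It is a connected component of $\{\prod_{k\ne l}P_k\ne0\}$. By \eqref{eq:lift}, the lifted cometric is polynomial. It is positive definite on the new domain, and (R1), (R2) still hold, because the local lifts are unchanged. Conditions (M3) and (M4) are inherited.

To check (M2), choose $n$ with $u\in\cP_n$, and add $z$ to the generators with weight $n/2$. Since $2\,dz=u^{-1/2}du$, the new divergence operator is $\widetilde\Lambda=\Lambda+\frac12X_l$. We have
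\[
 \widetilde\Lambda z=-\tfrac12(\Div X_l)\,z,\qquad X_kz=\tfrac12c_{kl}z\quad(k\ne l),
\]
where $\Div X_l$, computed in the old coordinates, is constant. These formulas, \eqref{eq:lift} and the Leibniz rule give (M2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:regular}}

\emph{The domain and the measure.} Split the model by Proposition~\ref{prop:split}, and take a slice on $\Omega_j$. Choose a spanning tree of $I_j$ and a root, the root of $I_0$ being $0$. Use Lemma~\ref{lem:unfold} to delete the other vertices one at a time, always deleting a leaf. This adjoins a square root $z_l$ of each deleted $P_l$.

For $j=0$ we arrive at a model with $r=0$, and Proposition~\ref{prop:gauss} applies. For $j\ge1$ we arrive at a bounded model with one nonsingular boundary equation, and Proposition~\ref{prop:ball} applies. After normalization, we obtain polynomial coordinates $y^{(j)}$ on the covers such that $Q=|y^{(0)}|^2$ and the equation attached to the $j$-th root is $1-|y^{(j)}|^2$.

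Let $\sigma_l$ be the automorphism which changes the sign of $z_l$, for $l\in I_j$. It preserves $|y^{(j)}|^2$, so it is an orthogonal transformation. Any $\sigma_l$-odd linear form is divisible by $z_l$, hence proportional to it. So $z_l$ is a linear form in $y^{(j)}$, and $\sigma_l$ is the corresponding reflection. Since $\sigma_l$ fixes the other $z_{l'}$, these forms are mutually orthogonal.

After an orthogonal change, the $z_l$ are therefore multiples of coordinates $y_i$, $i\in S$. The original ring $\cP$ is the ring of invariants of the $\sigma_l$. It is generated by the $y_i^2$ for $i\in S$ and the $y_i$ for $i\notin S$. This identifies $\Omega$, and Theorem~\ref{thm:measure} gives $\rho$.

\medskip
\emph{The cometric.} Apply the same covers to the whole model. This gives a model on $\widetilde\Omega$ whose cometric is invariant under the $\sigma_l$. Let $X_j$ now denote the field attached to the $j$-th root. By Proposition~\ref{prop:split}(ii), it kills the coordinates $b$ of the other factors.

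The argument above applies to every slice, and the coordinates $y^{(j)}$ are unique up to an orthogonal transformation. Hence
\[
 X_j=2\big(A_j(b)\,y^{(j)}\big)\cdot\partial_{y^{(j)}},
\]
where $A_j(b)$ is a symmetric polynomial matrix, positive definite on an open set. Then $X_j^ny^{(j)}=(2A_j(b))^ny^{(j)}$. By local finiteness, the degree of $A_j^n$ is bounded in $n$. The leading homogeneous part of $A_j$ is real symmetric, so it is not nilpotent. Therefore $A_j$ is constant. By Lemma~\ref{lem:cometric}, the lifted cometric is standard.

\medskip
\emph{The converse.} Start from a standard cometric invariant under the sign changes. Then $\Ga$ preserves the ring of invariant polynomials and does not raise the total degree in $y$. If $f$ is invariant and $i\in S$, then $\Ga(y_i,f)$ is odd in $y_i$. So $\nabla\log u_i$ preserves invariant polynomials and does not raise their degree. By \eqref{eq:standard}, the same holds for $\nabla|y^{(0)}|^2$ and $\nabla\log(1-|y^{(j)}|^2)$. Thus $\LL$ preserves every $\cP_n$.

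In an integration by parts, the flux through a level set of a boundary equation contains that equation to the positive power $a_i+1$ or $b_j+1$. So the boundary terms vanish, and $\LL$ is symmetric on $\cP$ and on $C_c^\infty(\R^d)$. Finally, $\mu$ has an exponential moment, so polynomials are dense in $L^2(\mu)$. \qed

\begin{thebibliography}{99}

\bibitem{BB} D. Bakry, X. Bressaud, \emph{Diffusions with polynomial eigenvectors via finite subgroups of $O(3)$}, Ann. Fac. Sci. Toulouse Math. (6) 25 (2016), 683--721.

\bibitem{BOZ} D. Bakry, S. Orevkov, M. Zani, \emph{Orthogonal polynomials and diffusion operators}, Ann. Fac. Sci. Toulouse Math. (6) 30 (2021), 985--1073; arXiv:1309.5632.

\bibitem{BZ} D. Bakry, O. Zribi, \emph{$h$-transforms and orthogonal polynomials}, arXiv:1503.07076.

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{Bo} S. Bochner, \emph{\"Uber Sturm--Liouvillesche Polynomsysteme}, Math. Z. 29 (1929), 730--736.

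\bibitem{CLR} G. Comte, J.-M. Lion, J.-P. Rolin, \emph{Nature log-analytique du volume des sous-analytiques}, Illinois J. Math. 44 (2000), 884--888.

\bibitem{KMY} A. Koldobsky, A. Merkurjev, V. Yaskin, \emph{On polynomially integrable convex bodies}, Adv. Math. 320 (2017), 876--886.

\bibitem{KS} H. L. Krall, I. M. Sheffer, \emph{Orthogonal polynomials in two variables}, Ann. Mat. Pura Appl. (4) 76 (1967), 325--376.

\bibitem{LP} M. Larsson, S. Pulido, \emph{Polynomial diffusions on compact quadric sets}, Stochastic Process. Appl. 127 (2017), 901--926.

\bibitem{O1} S. Yu. Orevkov, \emph{Two-dimensional diffusion orthogonal polynomials ordered by a weighted degree}, Funktsional. Anal. i Prilozhen. 57:3 (2023), 39--73; arXiv:2205.04949.

\bibitem{O2} S. Yu. Orevkov, \emph{Diffusion orthogonal polynomials in 3-dimensional domains bounded by developable surfaces}, arXiv:2210.15100.

\bibitem{S1} L. Soukhanov, \emph{On the phenomena of constant curvature in the diffusion-orthogonal polynomials}, arXiv:1409.5332.

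\bibitem{S2} L. Soukhanov, \emph{Diffusion-orthogonal polynomial systems of maximal weighted degree}, Ann. Fac. Sci. Toulouse Math. (6) 26 (2017), 511--518.

\bibitem{Xu} Y. Xu, \emph{Orthogonal polynomials which are eigenfunctions of a partial differential operator}, arXiv:2609.01751.

\end{thebibliography}
\end{document}
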